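# When is the horoboundary of a nonpositively curved manifold made of rays?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal'bo, Peigné and Sambusetti proved that on a geometrically finite manifold of pinched negative curvature, rays and Busemann functions behave as they do on a Hadamard manifold. We replace their hypothesis by a necessary and sufficient condition, valid for every complete manifold of nonpositive curvature. Their conclusions hold exactly when the orbit relation is closed at infinity on a thickened Dirichlet domain, and exactly when the Busemann map is a bijection. We deduce their conclusions without curvature pinching, and for geometrically infinite examples such as the infinite cyclic covers of all hyperbolic knot complements. We also characterize the Galois covers of closed negatively curved manifolds for which the conclusions hold.

## 1. Introduction

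Let $X=G\backslash\tilde X$ be a noncompact complete Riemannian manifold of nonpositive curvature. Let $\pi:\tilde X\to X$ be its universal covering, and fix $o=\pi(\tilde o)$. Geodesics have unit speed unless stated otherwise.

A *horofunction* is a locally uniform limit of functions $a_k-d(p_k,\cdot)$, where $a_k\in\mathbb R$ and $p_k\to\infty$. The classes $[h]$ of horofunctions modulo constants form the horoboundary $\partial X$. The space $\overline X=X\cup\partial X$ is compact and metrizable.

A geodesic $\alpha:[0,\infty)\to X$ is a *ray* if it is minimizing, and a *quasi-ray* if $t-d(\alpha(0),\alpha(t))$ is bounded. A *line* is a minimizing geodesic defined on $\mathbb R$. For a quasi-ray put
$$b_\alpha(x)=\lim_{t\to\infty}\big(t-d(\alpha(t),x)\big)=\sup_t\big(t-d(\alpha(t),x)\big),\qquad B_\alpha=[b_\alpha].$$
The functions $b_\alpha+\mathrm{const}$ are the *Busemann functions*, and their classes are the *Busemann points*.

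Two quasi-rays are *asymptotic* if $d(\alpha(t),\beta(t))$ is bounded. They are *$G$-equivalent* if they have asymptotic lifts. A ray $\alpha$ is a *coray* to $\beta$, written $\alpha\prec\beta$, if $b_\beta(\alpha(t))-t$ is constant. This agrees with Busemann's definition [DPS, §2.2].

Call $X$ **ray-regular** if the following three properties hold.

* **(R1)** Every quasi-ray is eventually a ray.
* **(R2)** For rays: $\alpha,\beta$ are asymptotic $\iff B_\alpha=B_\beta\iff\alpha\prec\beta$.
* **(R3)** The map $\alpha\mapsto B_\alpha$, from rays with the compact-open topology to $\partial X$, is continuous and surjective.

### Previous results

The main positive result of Dal'bo, Peigné and Sambusetti [DPS, Theorem 6 of the arXiv version] is that *geometrically finite manifolds of pinched negative curvature are ray-regular*. They deduce that $\overline X$ is the quotient of the closure of a Dirichlet domain. They also give hyperbolic flutes, and a $\mathbb Z$-cover of a genus two surface (the "ladder"), on which (R2) and (R3) fail. Failures of (R1) go back to Haas [Ha].

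The closest other results that I know are these.

* Ji and MacPherson [JM] identify the horofunction and geodesic compactifications of arithmetic locally symmetric spaces.
* Arosio, Fiacchi, Gontard and Guerini [AFGG] show that the horofunction and Gromov compactifications of a proper geodesic hyperbolic space agree if asymptotic rays are strongly asymptotic. In that case all horofunctions are Busemann functions.
* Farre, Landesberg and Minsky [FLM1, FLM2] describe quasi-rays and horocycle orbit closures in $\mathbb Z$-covers of closed hyperbolic surfaces.

I know of no earlier characterization of ray-regularity, even for hyperbolic surfaces.

### New results

For $x\in\tilde X$ and $c\ge0$ put
$$E(x)=d(\tilde o,x)-d(o,\pi x),\qquad D_c=\{E\le c\}.$$
Thus $D_0$ is the Dirichlet domain. Consider the following condition on the action of $G$.

> $(S_c)$ If $x_k\in D_c$ and $g_kx_k\in D_c$, with $g_k\in G$, converge to $\xi,\eta\in\partial\tilde X$ respectively, then $\eta\in G\xi$.

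Let $N\subset\partial\tilde X$ be the set of non-horospherical points, that is, the centres of horoballs missing $G\tilde o$. These are the endpoints of lifts of quasi-rays, and $\alpha\mapsto B_\alpha$ induces the *Busemann map* $\mathcal B:G\backslash N\to\partial X$ (see §2).

**Theorem A.** *For every noncompact complete manifold $X$ of nonpositive curvature, the following are equivalent.*

* (a) *$X$ is ray-regular.*
* (b) *$(S_c)$ holds for some $c>0$.*
* (c) *$\mathcal B$ is a bijection.*
* (d) *(R1) holds, and fewer than continuum many points of $\partial X$ are not Busemann points.*

*In that case asymptotic quasi-rays are $G$-equivalent, and every point of $\partial X$ is given by a ray from any prescribed origin. Moreover, for every $c\geq0$, condition $(S_c)$ holds and $\pi$ extends to a homeomorphism $G\backslash\overline{D_c}\to\overline X$.*

Here $G\backslash\overline{D_c}$ is the quotient by the orbit relation of the closure of $D_c$ in $\tilde X\cup\partial\tilde X$.

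Property (R1) has its own characterization.

**Theorem B.** *For every such $X$, the following are equivalent.*

1. *(R1) holds.*
2. *Every horofunction of $\tilde X$ centred in $N$ is isolated in its $G$-orbit.*
3. *$\mathcal B$ is injective.*
4. *Every fibre of $\mathcal B$ is countable.*

So if any of (R1)–(R3) fails, then $\mathcal B$ has an uncountable fibre or misses continuum many points.

**Theorem C.** *The following manifolds are ray-regular.*

1. *$G\backslash\tilde X$, where $\tilde X$ is a visibility manifold and every limit point of $G$ is conical or bounded parabolic.*
2. *Products of two ray-regular manifolds.*
3. *The infinite cyclic cover of any hyperbolic knot complement. Its horoboundary is one point.*
4. *Any connected $\mathbb Z$-cover of a closed orientable surface of genus at least two, for a suitable hyperbolic metric on the closed surface.*

Part 1 contains the theorem of [DPS] quoted above and removes both pinching bounds. The manifolds in parts 3 and 4 are geometrically infinite. For fibred knots, those in part 3 have finitely generated fundamental group. The further description in [DPS] of $\overline X$ as a manifold with conical singularities is special to their setting, and is not claimed here.

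**Theorem D.** *Suppose that $X$ has curvature at most $-1$.*

1. *Let $X$ be a surface whose limit set is the whole circle. Then $X$ is ray-regular if and only if any two quasi-rays converging to the same end are $G$-equivalent. In that case $\overline X$ is the end compactification.*
2. *Let $X$ be a Galois cover of a closed manifold, with deck group $\Gamma$. Then $X$ is ray-regular if and only if $\Gamma$ is word-hyperbolic and any two distinct points of $\partial\Gamma$ are joined by a unique line of $X$. In that case $\partial X\cong\partial\Gamma$. If in addition $\dim X=2$, then $X$ is simply connected or $\Gamma$ is virtually free.*

For example, no $\mathbb Z^d$-cover of a closed negatively curved manifold is ray-regular when $d\ge2$.

The last theorem needs no sign condition on the curvature. It gives a converse, for manifolds, to the conclusion of [AFGG] about Busemann points.

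**Theorem E.** *Let $Y$ be a noncompact complete Riemannian manifold with sectional curvature bounded below. If two asymptotic rays define different Busemann points, then $\partial Y$ contains continuum many non-Busemann points.*

*If $Y$ is also Gromov hyperbolic, the following are equivalent: every horofunction is a Busemann function; (R2); (R3); the horofunction and Gromov compactifications agree.*

The main steps for Theorem A are as follows. A Baire category argument shows that (R1) forces an ascending chain condition on Busemann functions. On the other hand, a horofunction that dominates a Busemann function of a different class produces an increasing family of horofunctions indexed by an interval.

The category argument is the classical one for locally closed orbits [Ef]. The quantity $\inf(h-b_\alpha)$ used below is a form of the detour cost of [AGW]. The link between length excess and orbits of horoballs appears in [DPS] and [FLM2].

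## 2. Preliminaries

Lemmas 2.1–2.4 hold on every noncompact complete Riemannian manifold.

**Lemma 2.1.** *If $u$ is $1$-Lipschitz and $\alpha$ is a quasi-ray, then $u(\alpha(t))-t$ is nonincreasing and tends to $\inf(u-b_\alpha)\in[-\infty,\infty)$.*

*Proof.* Monotonicity is clear. Since $b_\alpha(\alpha(t))\ge t$, we have $u(\alpha(t))-t\ge\inf(u-b_\alpha)$. For the reverse inequality, let $t\to\infty$ in $u\ge (u(\alpha(t))-t)+(t-d(\alpha(t),\cdot))$. ∎

By the definition of $b_\alpha$ and Lemma 2.1,
$$\sup_{t\ge s}\big(t-s-d(\alpha(s),\alpha(t))\big)=b_\alpha(\alpha(s))-s\longrightarrow0\quad(s\to\infty).\tag{1}$$
In particular, $\alpha|_{[s,\infty)}$ is a ray if and only if $b_\alpha(\alpha(s))=s$.

A *gradient ray* of a horofunction $h$ is a ray $\alpha$ with $h(\alpha(t))=h(\alpha(0))+t$. It satisfies $h\ge h(\alpha(0))+b_\alpha$. If $h=\lim(a_k-d(p_k,\cdot))$, every subsequential limit of minimizing segments from $x$ to $p_k$ is a gradient ray from $x$.

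**Lemma 2.2.** *Suppose that from each point $x$ there is a gradient ray $\alpha_x$ of $h$, and that all the $B_{\alpha_x}$ equal one class $[b]$. Then $[h]=[b]$.*

*Proof.* We have $b_{\alpha_x}=b-b(x)$. Hence $h-b\ge(h-b)(x)$ for every $x$. ∎

**Lemma 2.3.** *Suppose that $[h]=B_\alpha$ whenever $\alpha$ is a gradient ray of a horofunction $h$. Then (R3) holds, with surjectivity from every origin, and $\alpha\prec\beta\iff B_\alpha=B_\beta$ for rays.*

*Proof.* Only continuity needs an argument. If rays $\alpha_k$ converge to $\alpha$, every subsequential limit $h$ of $b_{\alpha_k}$ is a horofunction with $h(\alpha(t))=t$. Thus $[h]=B_\alpha$. ∎

**Lemma 2.4.** *Let $h=\lim(a_k-d(p_k,\cdot))$, and suppose that $h-b_\alpha$ is bounded below. Then $\alpha$ and $(p_k)$ converge to the same end. If the manifold is Gromov hyperbolic, they converge to the same point of the Gromov boundary.*

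*Proof.* The Gromov product satisfies
$$\lim_k 2(\alpha(t)\,|\,p_k)_o=d(o,\alpha(t))+h(\alpha(t))-h(o),$$
and this tends to infinity with $t$. This proves the second assertion. The first follows because a minimizing segment $[x,y]$ stays at distance at least $(x|y)_o$ from $o$. ∎

Taking for $\alpha$ a gradient ray, we see that the identity extends to a continuous surjection from $\overline X$ to the end compactification. In the hyperbolic case it also extends to a continuous surjection onto the Gromov compactification, as in [WW].

Let $H$ be the space of horofunctions of $\tilde X$, **not** taken modulo constants. The group acts on it by $gf=f\circ g^{-1}$. Write $f^+$ for the centre of $f$. We use the following standard facts [BGS, §3], [BH, II.8].

* The horofunction and visual compactifications of $\tilde X$ agree.
* The map $f\mapsto(f^+,f(\tilde o))$ is a homeomorphism $H\to\partial\tilde X\times\mathbb R$.
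* Each $f\in H$ is concave and $C^1$, and its gradient lines are the geodesics ending at $f^+$.

A concave $1$-Lipschitz function on $[0,\infty)$ that is at least $t-C$ has slope $1$ everywhere. Therefore, for $f,f'\in H$:
$$\text{if }f'-f\text{ is bounded below on a ray to }f^+,\text{ then }f'-f\text{ is constant.}\tag{2}$$

Let $H_N=\{f\in H:\sup_g f(g\tilde o)<\infty\}$. These are the horofunctions centred in $N$. For $f\in H_N$, the function $\sup_g gf$ descends to a function $\hat f$ on $X$.

If $\tilde\alpha$ is a ray of $\tilde X$ and $\alpha=\pi\tilde\alpha$, then exchanging two suprema gives $b_\alpha\circ\pi=\sup_g g\,b_{\tilde\alpha}$, a formula of [DPS]. So $\alpha$ is a quasi-ray exactly when $\tilde\alpha$ ends in $N$. The Busemann functions of $X$ are exactly the functions $\hat f$, and $\mathcal B(Gf^+)=[\hat f]$.

Two further facts follow from the definitions. For $f\in H_N$,
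$$f'\in\overline{Gf}\ \Longrightarrow\ f'\in H_N\ \text{ and }\ \hat f'\le\hat f,\tag{3}$$
and for every ray $\tilde\alpha$ ending at $f^+$,
$$\lim_{t\to\infty}E(\tilde\alpha(t))=\hat f(o)-f(\tilde o).\tag{4}$$
Finally, $E$ is nondecreasing along geodesics from $\tilde o$. Hence $\overline{D_c}\cap\partial\tilde X\subset N$.

## 3. Proof of Theorem B

**Lemma 3.1.** *Let $f,f'\in H_N$ satisfy $\inf(\hat f'-\hat f)=0$, and write $f=b_{\tilde\alpha}$. There are $g_k\in G$ with $(g_kf')(\tilde\alpha(k))\ge k-1/k$. For every such sequence, $g_kf'\to f$.*

*Proof.* Let $\alpha=\pi\tilde\alpha$. The $g_k$ exist because $\hat f'(\alpha(k))\ge\hat f(\alpha(k))\ge k$. For $0\le t\le k$,
$$t-1/k\le (g_kf')(\tilde\alpha(t))\le\hat f'(\alpha(t)).$$
So the sequence is precompact in $H$, and every subsequential limit $f''$ satisfies
$$0\le(f''-f)(\tilde\alpha(t))\le\hat f'(\alpha(t))-t.$$
The right side tends to $0$ by Lemma 2.1. Hence $f''=f$ by (2). ∎

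**Lemma 3.2.** *Let $S_1\subset S_2\subset\cdots$ be orbit closures in $H$, and let $S$ be the closure of their union. The points whose orbit is dense in $S$ form a dense $G_\delta$ subset of $S$.*

*Proof.* Any two nonempty open subsets $U,V$ of $S$ meet a common $S_k$, hence a common orbit. Thus $GU$ is open and dense in $S$. Apply Baire's theorem to the sets $GU$, with $U$ in a countable base. ∎

**Lemma 3.3.** *Suppose that $f\in H_N$ is not isolated in $Gf$. Then every nonempty open subset of $\overline{Gf}$ contains uncountably many $f'$ with $\hat f'=\hat f$. Their centres are distinct.*

*Proof.* The locally compact space $\overline{Gf}$ has no isolated point. By Lemma 3.2, each nonempty open subset contains uncountably many $f'$ with $\overline{Gf'}=\overline{Gf}$. These satisfy $\hat f'=\hat f$ by (3). In particular, no two of them differ by a nonzero constant. ∎

**Lemma 3.4.** *Assume (R1). For every $f\in H_N$, the closed set $Z(f)=\{f=\hat f\circ\pi\}\subset\tilde X$ has nonempty interior.*

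*Proof.* Let $\Phi_t$ be the continuous flow that moves points at unit speed towards $f^+$. Every forward orbit projects to a quasi-ray. By (R1) and (1), each $x$ satisfies $\Phi_m(x)\in Z(f)$ for some $m\in\mathbb N$. Thus $\tilde X=\bigcup_m\Phi_{-m}(Z(f))$, and Baire's theorem applies. ∎

*Proof of Theorem B.*

**2 ⇒ 1.** Suppose that a quasi-ray $\alpha=\pi\tilde\alpha$ is not eventually a ray, and let $f=b_{\tilde\alpha}$. By (1), $\hat f(\alpha(k))>k$ for all $k$. Choose $g_k$ with $(g_kf)(\tilde\alpha(k))>k$. Then $g_kf\ne f$, while $g_kf\to f$ by Lemma 3.1. This contradicts 2.

**2 ⇒ 3.** Suppose that $[\hat f]=[\hat f']$, and normalize so that $\hat f=\hat f'$. Lemma 3.1 gives $\overline{Gf}=\overline{Gf'}$. The point $f$ is isolated in this set, so it belongs to the dense subset $Gf'$.

**3 ⇒ 4** is trivial. **4 ⇒ 2** follows from Lemma 3.3, because $G$ is countable.

**1 ⇒ 2.** Otherwise Lemma 3.3 gives uncountably many $f'$ with the same $\hat f'$. By Lemma 3.4, the interiors of the sets $Z(f')$ are nonempty. They are pairwise disjoint: two elements of $H$ that agree on an open set have the same centre, and so are equal. This contradicts the separability of $\tilde X$. ∎

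## 4. Proof of Theorem A

### 4.1. Chains of horofunctions

**Proposition 4.1 (ascending chain condition).** *Assume (R1). Let $h_1\le h_2\le\cdots$ be Busemann functions with $\sup_k h_k(o)<\infty$. Then the sequence of classes $[h_k]$ is eventually constant.*

*Proof.* Subtract from $h_k$ the nonnegative constant $\sum_{j<k}\inf(h_{j+1}-h_j)$. The hypotheses still hold, and now $\inf(h_{k+1}-h_k)=0$.

Write $h_k=\hat f_k$ and $S_k=\overline{Gf_k}$. Lemma 3.1 gives $S_k\subset S_{k+1}$. Let $S$ be the closure of $\bigcup_kS_k$. Every element of $S$ is at most $\sup_kh_k(o)$ on $G\tilde o$, so $S\subset H_N$.

By Lemma 3.2, some $f\in S$ has dense orbit in $S$. By Theorem B, $f$ is isolated in $S$, so it lies in some $S_k$. Then $S_j=S$ for all $j\ge k$, and $h_j=h_k$ by (3). ∎

**Proposition 4.2.** *Let $h$ be a horofunction and $\alpha$ a quasi-ray such that $h-b_\alpha$ is bounded below and nonconstant. Then there are horofunctions $h_s\le h$, indexed by a nonempty open interval $I$, which are nondecreasing in $s$ and have pairwise distinct classes.*

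*Proof.* Normalize $h$ so that $\inf(h-b_\alpha)=0$. Then $h(\alpha(k))-k\to0$ by Lemma 2.1. Choose $x,y$ such that
$$I=\big(b_\alpha(y)-b_\alpha(x),\ h(y)-h(x)\big)$$
is nonempty. Write $h=\lim u_k$, where $u_k=a_k-d(p_k,\cdot)$. After passing to a subsequence of the $u_k$ and renumbering, we may assume that $u_k(\alpha(k))-k\to0$.

Let $\sigma_k$ be a minimizing segment from $\alpha(k)$ to $p_k$. For $q\in\sigma_k$ put
$$\psi_{k,q}=u_k(q)-d(q,\cdot).$$
The function $u_k$ increases at unit speed along $\sigma_k$. By the triangle inequality, $\psi_{k,q}$ is therefore pointwise nondecreasing as $q$ moves along $\sigma_k$. At the endpoints we have $\psi_{k,\alpha(k)}\to b_\alpha$ and $\psi_{k,p_k}=u_k\to h$. The segments leave every compact set, because for $q\in\sigma_k$,
$$d(o,q)\ge u_k(\alpha(k))-u_k(o)\longrightarrow\infty.$$

For $s\in I$ and large $k$, let $q_k(s)$ be the first point $q$ of $\sigma_k$ at which $\psi_{k,q}(y)-\psi_{k,q}(x)=s$. If $s<s'$, then $q_k(s)$ precedes $q_k(s')$ for large $k$.

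Fix a nonprincipal ultrafilter on $\mathbb N$, and let $h_s$ be the limit of $\psi_{k,q_k(s)}$ along it. The $h_s$ are horofunctions, they are nondecreasing in $s$, and they are at most $h$. Their classes are distinct because $h_s(y)-h_s(x)=s$. ∎

**Corollary 4.3.** *Condition (d) of Theorem A implies:*

> **(M)** *If $h$ is a horofunction, $\alpha$ is a quasi-ray and $h-b_\alpha$ is bounded below, then $h-b_\alpha$ is constant.*

*Proof.* Otherwise take the family from Proposition 4.2. By Proposition 4.1, the set of $s\in I$ for which $h_s$ is a Busemann function contains no strictly increasing sequence. Such a subset of $\mathbb R$ is countable. The remaining $s$ give continuum many non-Busemann points. ∎

### 4.2. Condition (d) implies (a), (b) and the final assertions

Assume (d). Then (M) holds, and $\mathcal B$ is injective by Theorem B.

By (M), Lemma 2.3 applies. If two quasi-rays are asymptotic, then $b_\alpha-b_\beta$ is bounded, so $B_\alpha=B_\beta$ by (M). If $B_\alpha=B_\beta$, then they are $G$-equivalent by injectivity, hence asymptotic. This proves (a) and the assertions about rays.

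Now fix $c\ge0$, and let $x_k\in D_c$ converge to $\xi=f^+$, where $f(\tilde o)=0$. For $z\in\tilde X$,
$$d(o,\pi x_k)-d(\pi x_k,\pi z)\ge d(\tilde o,x_k)-d(x_k,z)-c.$$
Every subsequential limit $h$ of the left side is a horofunction with $h\circ\pi\ge f-c$. Hence $h\ge\hat f-c$, and (M) gives $[h]=[\hat f]$. So $\pi x_k\to\mathcal B(G\xi)$ in $\overline X$.

It follows that $\pi$ extends continuously to $\overline{D_c}\to\overline X$. The extension is onto, since its image is compact and contains $X$. Since $\mathcal B$ is injective, its fibres are the intersections of orbits with $\overline{D_c}$. This gives $(S_c)$. By compactness, it also gives the homeomorphism $G\backslash\overline{D_c}\to\overline X$.

The implications (a) ⇒ (d) and, by Theorem B, (c) ⇒ (d) are immediate. It remains to prove (b) ⇒ (c).

### 4.3. Condition (b) implies (c)

Assume $(S_c)$ for one $c>0$.

**Injectivity.** If $\mathcal B$ is not injective, then some $f\in H_N$ is not isolated in its orbit. After adding a constant and applying an element of $G$, we may assume that $\hat f(o)=0$ and $f(\tilde o)>-c$. Put
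$$W=\{f'\in\overline{Gf}:f'(\tilde o)>-c\}.$$
This is a nonempty open subset of $\overline{Gf}$. Let $f'\in W$, and choose $g_kf\in W$ converging to $f'$.

Let $\tilde\alpha$ be a ray to $f^+$. By (4), for each $k$ both $\tilde\alpha(t)$ and $g_k\tilde\alpha(t)$ lie in $D_c$ for large $t$. If $t_k\to\infty$ fast enough, then also $g_k\tilde\alpha(t_k)\to f'^+$. Condition $(S_c)$ gives $f'^+\in Gf^+$. So the elements of $W$ have only countably many centres, contrary to Lemma 3.3.

**Claim.** *Let $C\ge0$ be arbitrary. If $x_k\in D_C$ converge to $\xi\in\partial\tilde X$, and $y_k\in Gx_k\cap D_0$ converge to $\eta$, then $\eta\in G\xi$.*

The segments $[\tilde o,x_k]$ converge to the ray $\tilde\alpha$ from $\tilde o$ to $\xi\in N$. By (4) and the definition of $\hat f$, there is $g\in G$ with $E(g\tilde\alpha(t))<c$ for all large $t$. A diagonal argument gives points $z_k^0\in[\tilde o,x_k]$ such that $z_k^0\to\xi$ and $gz_k^0\in D_c$ for large $k$.

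Fix an integer $m>C/c$. Choose points $z_k^0,z_k^1,\dots,z_k^m=x_k$, in this order on $[\tilde o,x_k]$, with
$$E(z_k^{j+1})-E(z_k^j)\le c.$$
Choose $y_k^j=g_k^jz_k^j\in D_0$, with $y_k^m=y_k$. These points tend to infinity, since $z_k^j\in D_C$. After passing to a subsequence, $y_k^j\to\eta_j\in\partial\tilde X$ for each $j$. Condition $(S_c)$ gives $\eta_0\in G\xi$.

Fix $j<m$ and put $w_k=g_k^jz_k^{j+1}$. Then
$$d(\tilde o,y_k^j)+d(y_k^j,w_k)=d(o,\pi w_k)+E(z_k^{j+1})-E(z_k^j)\le d(o,\pi w_k)+c.$$
This shows that $w_k\in D_c$. It also shows that
$$d(\tilde o,w_k)-d(w_k,\cdot)\ge d(\tilde o,y_k^j)-d(y_k^j,\cdot)-c,$$
so $w_k\to\eta_j$ by (2). The points $w_k$ and $y_k^{j+1}$ lie in the same orbit, so $(S_c)$ gives $\eta_{j+1}\in G\eta_j$. The claim follows.

**Surjectivity.** Let $h=\lim(a_k-d(p_k,\cdot))$. Pass to a subsequence along which lifts $y_k\in D_0$ of $p_k$ converge to some $\eta$.

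Given $x=\pi\tilde x$, let $x_k$ be a lift of $p_k$ nearest to $\tilde x$. Then $x_k\in D_C$ with $C=2d(\tilde o,\tilde x)$. By the claim, any accumulation point $\xi$ of $(x_k)$ lies in $G\eta$. The ray from $\tilde x$ to $\xi$ projects to a gradient ray of $h$ from $x$, whose Busemann point is $\mathcal B(G\eta)$. Lemma 2.2 gives $[h]=\mathcal B(G\eta)$. This completes the proof of Theorem A. ∎

**Corollary 4.4.** *$X$ is ray-regular in each of the following cases.*

* (i) *Any two quasi-rays converging to the same end are $G$-equivalent.*
* (ii) *$X$ is Gromov hyperbolic, and any two asymptotic quasi-rays are $G$-equivalent.*

*Proof.* Let $h$ be a horofunction. By Lemma 2.4, and the Morse lemma in case (ii), all quasi-rays $\alpha$ with $h-b_\alpha$ bounded below are $G$-equivalent. Taking for $h$ a Busemann function shows that $\mathcal B$ is injective. Lemma 2.2 shows that it is surjective. ∎

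## 5. Proof of Theorem D

### 5.1. Surfaces

**Proposition 5.1.** *If $X$ is ray-regular, then $\partial X$ is a countable union of compact sets, each homeomorphic to a subset of $N$. In particular $\dim\partial X\le\dim N$.*

*Proof.* For $U$ in a countable base of nonempty open subsets of $\tilde X$, put
$$K_U=\{f\in H: f(\tilde o)=0,\ gf\le f\text{ on }U\text{ for all }g\in G\}.$$
This set is compact, and $f\mapsto f^+$ embeds it in $N$.

The map $f\mapsto[\hat f]$ is injective on $K_U$, because $\hat f\circ\pi=f$ on $U$. It is continuous by (R3), because the geodesic from a fixed point of $U$ to $f^+$ projects to a ray. By Lemma 3.4 and surjectivity, the images of the sets $K_U$ cover $\partial X$. The dimension bound is the countable closed sum theorem [HW]. ∎

*Proof of Theorem D(1).* Sufficiency is Corollary 4.4(i).

Conversely, suppose that $X$ is ray-regular. Endpoints of axes of hyperbolic elements are dense in the limit set and do not belong to $N$. So $N$ has dimension zero, and $\partial X$ is totally disconnected by Proposition 5.1.

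For an end $e$, let $U_j$ be the corresponding component of $X\setminus\overline B(o,j)$. The fibre of $\partial X$ over $e$ is the intersection of the closures of the $U_j$ in $\overline X$. It is a nested intersection of compact connected sets, so it is connected, and hence is one point. Thus $\overline X$ is the end compactification. Quasi-rays converging to the same end have the same Busemann point, and are $G$-equivalent by Theorem A. ∎

### 5.2. Galois covers

We use two standard consequences of curvature at most $-1$. First, asymptotic rays of $\tilde X$ approach each other after a shift of parameter. Second, for $x,y,w\in\tilde X$,
$$\log\cosh d(w,[x,y])\le d(x,w)+d(w,y)-d(x,y).\tag{5}$$
The latter follows by comparison with $\mathbb H^2$ and the hyperbolic Pythagorean theorem.

**Sufficiency in Theorem D(2).** Let $\alpha,\beta$ be asymptotic quasi-rays, and let $t_k\to\infty$. Translate by elements of $\Gamma$ and pass to a subsequence so that $\alpha(t_k+\cdot)$ and $\beta(t_k+\cdot)$ converge. By (1), the limits are lines. They are at bounded distance, so they have the same image by uniqueness. Hence $d(\alpha(t),\beta)\to0$.

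Choose $\varepsilon>0$ so that every nontrivial element of $G$ moves every point by more than $5\varepsilon$. Discard initial segments so that
$$d(\beta(s),\beta(s'))>|s-s'|-\varepsilon\quad\text{and}\quad d(\alpha(t),\beta)<\varepsilon$$
for all $s,s',t$. If $d(\tilde\beta(s),g\tilde\beta(s'))<2\varepsilon$, then $|s-s'|<3\varepsilon$, and so $g=1$. Thus the open $\varepsilon$-neighbourhoods of the lifts of $\beta$ are disjoint. A lift of $\alpha$ is connected, so it lies in one of them. Corollary 4.4(ii) now applies.

**Necessity: hyperbolicity.** Suppose that $X$ is ray-regular. Let $\alpha,\beta$ be gradient rays of one horofunction $h$, with $h(\alpha(0))=h(\beta(0))$. By (M) and injectivity they are $G$-equivalent. So they approach each other after a shift of parameter, and evaluating $h$ shows that the shift is zero.

It follows that for each $r$ there is $R(r)\ge1$ with the following property.

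> If $\alpha,\beta:[0,L]\to X$ are minimizing, $L\ge R(r)$, $\alpha(L)=\beta(L)$ and $d(\alpha(0),\beta(0))\le r$, then $d(\alpha(t),\beta(t))\le2$ for some $t\in[1,R(r)]$.

Indeed, a sequence of counterexamples, translated by $\Gamma$, would subconverge to two gradient rays as above that stay at distance at least $2$ for $t\ge1$.

Put $A=2+2R(2)$ and $R'=R(2A)$. Iterating the property gives two statements about minimizing segments of equal length with a common terminal point.

* (∗) If they start within distance $2$, they stay within distance $A$.
* (∗∗) If they start within distance $2A$, they are within distance $A$ at all times $t\ge R'$.

Let $c_1,c_2$ be minimizing segments from a point $p$. Suppose that a path of length at most $2^j$ joins $c_1(s+r)$ to $c_2(s+r)$ outside the open ball $B(p,s+r)$, where $r\ge jR'$. Divide this path into $2^j$ pieces of length at most $1$. Join $p$ to the division points by minimizing segments $\sigma_0,\dots,\sigma_{2^j}$, the first and last following $c_1$ and $c_2$.

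Apply (∗) and then (∗∗) to the reversed segments. By induction on $l$,
$$d(\sigma_i(t),\sigma_{i+2^l}(t))\le A\qquad\text{for }0\le t\le s+r-lR'.$$
In particular $d(c_1(s),c_2(s))\le A$.

So if $d(c_1(s),c_2(s))>A$, every path joining $c_1(s+r)$ to $c_2(s+r)$ outside the ball has length greater than $2^{\lfloor r/R'\rfloor}$. This is exponential divergence of geodesics, which implies Gromov hyperbolicity [BH, III.H.1.26]. Hence $\Gamma$ is word-hyperbolic. The continuous surjection $\partial X\to\partial\Gamma$ is injective by (R2) and (R3), so it is a homeomorphism.

**Necessity: uniqueness of lines.** Suppose that two lines with different images join $a^-$ to $a^+$ in $\partial\Gamma$.

We first find $a\in\partial\Gamma$ and $\gamma_k\in\Gamma$ with $\gamma_ko\to a^-$ and $\gamma_ka\to a^+$. If $\Gamma$ is virtually cyclic, take $a=a^+$ and powers of one element.

Otherwise, let $U^\pm$ be open neighbourhoods of $a^\pm$ in $X\cup\partial\Gamma$. Consider the open set of $a\in\partial\Gamma$ for which some $\gamma$ satisfies $\gamma o\in U^-$ and $\gamma a\in U^+$. It meets every nonempty open $V\subset\partial\Gamma$: use a high power of an element with attracting point in $U^-$ and repelling point in $V$. Such elements exist because pairs of fixed points are dense [Gr, §8.2]. Baire's theorem, applied to shrinking $U^\pm$, gives $a$.

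Let $\alpha:[-1,\infty)\to X$ be a ray to $a$. Let $b$ be its Busemann function, normalized by $b(\alpha(t))=t$. Along a subsequence there are $t_k\to\infty$ such that $\gamma_k\alpha(t_k+\cdot)$ converges to a line $\ell'$ from $a^-$ to $a^+$.

Choose another line $\ell$ with these endpoints, and a point $z\in\ell\setminus\ell'$. By Theorem A, the two lines approach each other at both ends. Hence
$$d(\ell'(-T),z)+d(z,\ell'(T))-2T\longrightarrow0\qquad(T\to\infty).$$
Put $z_k=\gamma_k^{-1}z$. Then $d(z_k,\alpha)\to d(z,\ell')>0$. For fixed $T$ and large $k$,
$$0\le d(\alpha(0),z_k)-b(z_k)\le d(\alpha(t_k-T),z_k)+d(z_k,\alpha(t_k+T))-2T.$$
Letting $k\to\infty$ and then $T\to\infty$ gives $d(\alpha(0),z_k)-b(z_k)\to0$.

Lift $\alpha$ to $\tilde\alpha$, and put $f=b_{\tilde\alpha}$, so that $b=\hat f$. Let $w_k$ be a lift of $z_k$ nearest to $\tilde\alpha(0)$. Choose $f_k\in Gf$ with $f_k(w_k)\ge b(z_k)-1/k$. Then
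$$d(\tilde\alpha(0),w_k)-f_k(w_k)\longrightarrow0.\tag{6}$$
Since $f_k$ is $1$-Lipschitz and $f_k\le b\circ\pi$, we get $f_k(\tilde\alpha(0))\to0$ and $f_k(\tilde\alpha(-1))\le-1$. So every subsequential limit of $f_k$ vanishes at $\tilde\alpha(0)$ and has slope $1$ along $\tilde\alpha|_{[-1,0]}$. It therefore equals $f$.

By Theorem B, $f_k=f$ for large $k$. Now (6) and (5) give $d(w_k,\tilde\alpha)\to0$. This contradicts $d(z_k,\alpha)\to d(z,\ell')>0$.

**The case of surfaces.** If $\dim X=2$ and $G\neq1$, then $G$ is a nontrivial normal subgroup of a cocompact group, so its limit set is the whole circle. By part 1, $\partial\Gamma\cong\partial X$ is totally disconnected. A hyperbolic group with totally disconnected boundary is virtually free [KB, §8]. ∎

## 6. Proof of Theorem C

### 6.1. Geometric finiteness without pinching

We use the following property of visibility manifolds [EO]. If two sequences in $\tilde X\cup\partial\tilde X$ converge to distinct boundary points, then their terms are eventually joined by geodesics, and these geodesics meet a fixed ball. Every Hadamard manifold of curvature at most $-1$ is a visibility manifold.

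Let $\Lambda$ be the limit set. A point $\xi$ is conical if a bounded neighbourhood of a ray to $\xi$ contains infinitely many points of $G\tilde o$. Such a point is not in $N$. Of a bounded parabolic point $\xi$ we use only that its stabilizer acts cocompactly on $\Lambda\setminus\{\xi\}$. In pinched negative curvature, the hypothesis of part 1 is geometric finiteness [Bo].

Fix $\xi=f^+\in N$ with $f(\tilde o)=0$, and let $P$ be the stabilizer of $\xi$. Each element of $P$ changes $f$ by a constant. That constant is zero, because $f$ is bounded above on $G\tilde o$.

**Step 1.** *There is a neighbourhood $U$ of $\xi$ such that every $P$-orbit in $G\tilde o$ has a point outside $U$.*

This is clear if $\xi\notin\Lambda$. It is also clear if $\Lambda=\{\xi\}$, since then $P=G$. Otherwise $\xi$ is bounded parabolic, so $\Lambda\setminus\{\xi\}=PK$ for a nonempty compact set $K$.

Suppose that the sets $Pg_k\tilde o$ shrink to $\xi$. We may assume that $g_k^{-1}\xi\to\omega$. Choose $a\in\Lambda\setminus\{\omega\}$. For large $k$, multiply $g_k$ on the left by an element of $P$ so that $g_ka\in K$.

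Let $L_k$ be a line from $g_ka$ to $\xi$. Apply visibility to $L_k$ and to $g_k^{-1}L_k$. It shows that $L_k$ passes within a bounded distance of both $\tilde o$ and $g_k\tilde o$. Since $g_k\tilde o\to\xi\notin K$, the point of $L_k$ near $g_k\tilde o$ eventually lies on the $\xi$ side of the point near $\tilde o$, at a distance tending to infinity. Hence $f(g_k\tilde o)\to\infty$, a contradiction.

**Step 2.** *A sequence $x_k\in\tilde X$ converges to $\xi$ if and only if $F(x_k)\to\infty$, where $F=d(\tilde o,\cdot)+f$.*

The function $F$ is nondecreasing along geodesics from $\tilde o$, and equals $2t$ along the ray to $\xi$. This gives one direction. If $x_k$ converges to another boundary point, the rays from $x_k$ to $\xi$ meet a fixed ball, so $F(x_k)$ is bounded. This gives the other.

**Step 3.** *Condition $(S_c)$ holds.*

Let $x_k\to\xi$ and $g_kx_k\to\eta$, with both sequences in $D_c$. Then $\xi\in N$, so the previous steps apply. Choose $u_k\in P$ with $z_k=u_kg_k^{-1}\tilde o\notin U$, and put $y_k=u_kx_k$. Since $F(y_k)\ge F(x_k)-c$, we have $y_k\to\xi$. Moreover,
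$$d(y_k,z_k)=d(g_kx_k,\tilde o)\le d(y_k,\tilde o)+c.$$

Suppose that a subsequence of $z_k$ converges to a boundary point. That point is not $\xi$, so visibility gives
$$d(y_k,z_k)\ge d(y_k,\tilde o)+d(\tilde o,z_k)-O(1),$$
a contradiction. Thus $z_k$ is bounded, and $u_kg_k^{-1}$ equals a fixed $\gamma\in G$ along a subsequence. Then $g_kx_k=\gamma^{-1}y_k\to\gamma^{-1}\xi$. ∎

### 6.2. Products

We verify $(S_c)$ for $X_1\times X_2$. For $x=(x^1,x^2)\in D_c$, define vectors in $\mathbb R^2$ by
$$a=\big(d(\tilde o_i,x^i)\big)_{i=1,2},\qquad r=\big(d(o_i,\pi x^i)\big)_{i=1,2}.$$
The vector $r$ depends only on the orbit of $x$. We have $a_i\ge r_i\ge0$ and $|a|\le|r|+c$. Therefore
$$\langle a-r,r\rangle\le c|r|,\qquad |a-r|^2\le2c|r|+c^2.$$

Take two sequences as in $(S_c)$, and pass to a subsequence with $r/|r|\to\theta$. By the second inequality, both limit points have slope $\theta$.

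If $\theta_i>0$, the first inequality puts the $i$-th coordinates of both sequences in some set $D_C$ of $\tilde X_i$. Their limits lie in one $G_i$-orbit, by Theorem A for $X_i$. A boundary point of the product is determined by its slope and by these limits. So $(S_c)$ holds. ∎

### 6.3. Knot complements

Let $C\subset X$ be the preimage of an embedded closed horoball neighbourhood of the cusp of the knot complement $M$. A meridian generates the deck group, so $C$ is connected. Its boundary is a flat cylinder on which the deck group acts cocompactly.

Represent the generator of $H^1(M;\mathbb Z)$ by a smooth map $M\to\mathbb R/\mathbb Z$ which, on the cusp, is an affine function of the horizontal coordinates. Lift it to $u:X\to\mathbb R$. For $x,y\notin\operatorname{int}C$ and a constant $A$, we claim that
$$|u(x)-u(y)|\le Ae^{d(x,y)/2},\qquad d(x,y)\le2\log(1+|u(x)-u(y)|)+A.\tag{7}$$

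For the first inequality, follow a minimizing segment. Outside $C$, the gradient of $u$ is bounded. An excursion into $C$ of length $L$ has horizontal displacement $2\sinh(L/2)\le2(e^{L/2}-1)$, and the function $e^{L/2}-1$ is superadditive.

For the second inequality, move $x$ and $y$ a bounded distance to $\partial C$. Their flat distance there is $O(1+|u(x)-u(y)|)$. Points at flat distance $s$ on a horosphere are at hyperbolic distance at most $2\log(1+s)$.

By (7), any three points outside $\operatorname{int}C$ satisfy
$$d(x,z)\le\max\{d(x,y),d(y,z)\}+A'$$
for a constant $A'$. Suppose that a quasi-ray is outside $\operatorname{int}C$ at times $t_1<t_2<t_3$. Then $\min(t_2-t_1,t_3-t_2)$ is bounded by a constant depending only on the quasi-ray.

Hence every quasi-ray eventually stays in $C$, and each of its lifts ends at the centre of a horoball over $C$. These horoballs form one $G$-orbit, since $C$ is connected. So all quasi-rays are $G$-equivalent. Corollary 4.4 and Theorem A finish the proof. ∎

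### 6.4. Cyclic covers of closed surfaces

We use a circle-valued Lipschitz map, as in [FLM1]. Let $\varphi:\pi_1\Sigma\to\mathbb Z$ define the cover, and choose a simple closed curve $\kappa$ with $\varphi(\kappa)=1$. Let the length $\lambda$ of $\kappa$ tend to $0$, with zero twist about $\kappa$ and the other Fenchel–Nielsen coordinates fixed.

The collar $\{\lambda\cosh r\le1\}$ is embedded and has metric $dr^2+\cosh^2r\,dt^2$, with $t\in\mathbb R/\lambda\mathbb Z$. Its complement converges smoothly to a compact truncated cusped surface. We can therefore represent $\varphi$ by a map $\theta:\Sigma\to\mathbb R/\mathbb Z$ which equals $t/\lambda$ on the collar and is locally $L$-Lipschitz elsewhere, with $L$ independent of $\lambda$.

Fix $\lambda$ small, with $\lambda L<1$, and lift $\lambda\theta$ to $\tau:X\to\mathbb R$. The function $\tau$ is $1$-Lipschitz, and it maps the connected preimage $\ell$ of $\kappa$ isometrically onto $\mathbb R$. Outside each $\varepsilon$-neighbourhood of $\ell$, its local Lipschitz constant is bounded away from $1$. Also
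$$d(x,y)\le|\tau(x)-\tau(y)|+2d(x,\ell)+2d(y,\ell),\tag{8}$$
and $d(\cdot,\ell)$ is bounded.

Let $\sigma$ be a line from the negative end to the positive end. By (8), the integral $\int_{\mathbb R}(1-(\tau\circ\sigma)')$ is finite. So $d(\sigma(t),\ell)\to0$ along sequences of times tending to $+\infty$ and to $-\infty$. Applying (8) at these times shows that the integral is zero. Hence $\sigma$ has image $\ell$, and Theorem D(2) applies. ∎

In particular, the covering underlying the ladder of [DPS] becomes ray-regular after a change of hyperbolic metric on the base.

## 7. Proof of Theorem E

Let $\alpha,\beta$ be asymptotic rays with $B_\alpha\neq B_\beta$. Choose $x,y$ with $b_\alpha(y)-b_\alpha(x)\ne b_\beta(y)-b_\beta(x)$. Let $\sigma_k:[0,1]\to Y$ be a constant speed minimizing segment from $\alpha(k)$ to $\beta(k)$. The speeds are at most some $A$. After passing to a subsequence,
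$$d(x,\sigma_k(s))-k\to u(s),\qquad d(y,\sigma_k(s))-k\to v(s)$$
uniformly, with $u$ and $v$ Lipschitz. The function $w=u-v$ satisfies $w(0)\ne w(1)$.

Fix $s\in(0,1)$ at which $u$ and $v$ are differentiable. Put $p_k=\sigma_k(s)$, and let $h_s$ be a subsequential limit of $k-d(p_k,\cdot)$. Then $h_s(y)-h_s(x)=w(s)$. We claim that if $h_s$ is a Busemann function, then $w'(s)=0$.

Let $\varepsilon>0$. A point $z$ far along a quasi-ray defining $h_s$ satisfies
$$d(x,z)\le h_s(z)-h_s(x)+\varepsilon,$$
and likewise with $y$ in place of $x$. So for large $k$ in the subsequence,
$$d(x,z)+d(z,p_k)\le d(x,p_k)+2\varepsilon.$$
Let $z_k$ be the point at distance $1$ from $p_k$ on a minimizing segment $[z,p_k]$. For every $q\in Y$,
$$d(x,q)-d(x,p_k)\le d(z_k,q)-1+2\varepsilon.$$
The same holds with $y$ in place of $x$.

Toponogov's hinge comparison gives
$$d(z_k,\sigma_k(s+t))-1\le m_kt+Ct^2\qquad(s+t\in[0,1]),$$
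where $|m_k|\le A$, and $C$ depends only on $A$ and the lower curvature bound. Let $k\to\infty$ and then $\varepsilon\to0$ along subsequences. We obtain a single number $m$ with
$$u(s+t)-u(s)\le mt+Ct^2,\qquad v(s+t)-v(s)\le mt+Ct^2.$$
Hence $u'(s)=m=v'(s)$, which proves the claim.

A Lipschitz function maps null sets, and the set where its derivative vanishes, to null sets. So almost every number between $w(0)$ and $w(1)$ equals $h_s(y)-h_s(x)$ for a non-Busemann horofunction $h_s$. This proves the first assertion.

Now let $Y$ be Gromov hyperbolic. Each of the four listed conditions implies that asymptotic rays have the same Busemann point. For the first and third conditions this is what we have just proved, and for the other two it is immediate.

Conversely, assume that asymptotic rays have the same Busemann point. We argue essentially as in [AFGG]. By Lemma 2.4, all gradient rays of a horofunction $h$ are asymptotic. By Lemma 2.2, $[h]$ is their common Busemann point. Lemma 2.3 now gives (R3), and together with Lemma 2.4 it gives (R2). The continuous surjection from $\overline Y$ to the Gromov compactification is then injective, so it is a homeomorphism. ∎
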